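# Virtual Isomorphism of Finitely Generated Groups Is a Linear Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two groups are virtually isomorphic if they become isomorphic after passing to subgroups of finite index and dividing by finite normal subgroups. Thomas showed that, for finitely generated groups, this relation is strictly more complex than isomorphism and strictly less complex than a universal $K_\sigma$ relation.

We determine its Borel complexity. It is bireducible with commensurability, up to translation, of additive subgroups of the integral group ring of the free group of rank two. The full complexity already occurs among the central extensions of one two-generator group. We deduce that virtual isomorphism lies strictly above $E_1\times E_\infty$, and that it cannot be built from orbit equivalence relations by countable products and increasing unions.

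## 1 Introduction

In geometric group theory one usually ignores differences between groups which are only finite. Groups $G_1$ and $G_2$ are *virtually isomorphic*, written $G_1\approx G_2$, if there are subgroups $H_i\le G_i$ of finite index and finite normal subgroups $N_i\trianglelefteq H_i$ such that $H_1/N_1\cong H_2/N_2$. Borel reducibility gives a way to measure how hard it is to classify finitely generated groups up to such a relation.

For the finer relations the answer is known. Let $\mathbb F$ be the free group of rank two, and let $E_\infty$ be the relation which identifies two subsets of $\mathbb F$ when one is a left translate of the other. This is a universal countable Borel equivalence relation [DJK94]. Thomas and Veličković [TV99] proved that isomorphism of finitely generated groups is bireducible with $E_\infty$. Thomas [Tho09] proved the same for abstract commensurability, where the groups $N_i$ must be trivial.

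Finite kernels make the problem harder. Thomas [Tho03] showed that $\approx$ lies strictly above isomorphism, by reducing to it the relation $E_1$ of eventual agreement of sequences of reals. In [Tho08] he showed that $\approx$ is not a universal $K_\sigma$ relation. These bounds leave its exact complexity open. In particular, they do not say whether finite kernels contribute anything more than an independent factor $E_1$.

We show that the answer is obtained from $E_\infty$ by replacing subsets of $\mathbb F$ with subgroups of $\mathbb Z[\mathbb F]$. For additive subgroups $U,V\le\mathbb Z[\mathbb F]$, put
$$U\mathrel{\mathsf C}V\iff gU\cap V\text{ has finite index in both }gU\text{ and }V\text{ for some }g\in\mathbb F .$$

**Theorem 1.1.** *Virtual isomorphism of finitely generated groups is Borel bireducible with $\mathsf C$.*

By Pontryagin duality, $\mathsf C$ is also the problem of classifying closed subgroups of $(\mathbb R/\mathbb Z)^{\mathbb F}$ up to the shift and finite index. This description lets us compare $\approx$ with the usual benchmarks.

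**Theorem 1.2.** *We have $E_1\times E_\infty<_B{\approx}$. Moreover, $\approx$ does not belong to the smallest class which contains all orbit equivalence relations of Polish groups and is closed under Borel reducibility, countable products, and unions of increasing sequences.*

Section 2 contains the definitions and a universal property of $\mathsf C$. Theorem 1.1 is proved in Section 3, and Theorem 1.2 in Section 4. In Section 5 we give two further consequences and ask two questions.

## 2 Background on Reducibility, Marked Groups, and Commensurability

### 2.1 Borel Reducibility

Let $E$ and $E'$ be equivalence relations on standard Borel spaces. We write $E\le_B E'$ if there is a Borel map $f$ with $x\mathrel{E}y\iff f(x)\mathrel{E'}f(y)$. The relations are *bireducible* if each reduces to the other, and $E<_BE'$ means that only the first reduction exists.

An *orbit relation* is one induced by a Borel action of a Polish group. Such an action may be assumed to be a continuous action on a Polish space [BK96]. A relation is *smooth* if it reduces to equality on $\mathbb R$, and *essentially countable* if it reduces to $E_\infty$. It is *hypercountable* if it is the union of an increasing sequence of essentially countable relations. We refer to [Kec95] for the measurability of analytic sets and for measurable selection.

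### 2.2 Marked Groups

Let $F$ be the free group on $z_1,z_2,\dots$. The space $\mathcal G$ of finitely generated groups consists of the normal subgroups $M\trianglelefteq F$ which contain all but finitely many $z_n$. Such an $M$ represents the group $F/M$.

Call an automorphism of $F$ *finitary* if it fixes all but finitely many $z_n$. There are countably many of these. For $M,M'\in\mathcal G$, we have $F/M\cong F/M'$ if and only if a finitary automorphism takes $M$ to $M'$. This is a form of Tietze's theorem; see [Cha00, Tho08].

### 2.3 Commensurability in Modules

Subgroups $U,V$ of an abelian group are *commensurable*, written $U\sim V$, if $U\cap V$ has finite index in both. Equivalently, both have finite index in $U+V$.

For a set $S$, let $\mathbb Z[S]$ be the free abelian group on $S$. The *support* of $U\le\mathbb Z[S]$ is the set of members of $S$ which occur in some element of $U$. Commensurable subgroups have the same support.

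**Definition 2.1.** Let a countable group $\Gamma$ act by automorphisms on a countable abelian group $A$. The relation $\mathsf C(\Gamma,A)$ holds between subgroups $U,V\le A$ if $\gamma U\sim V$ for some $\gamma\in\Gamma$.

Thus $\mathsf C=\mathsf C(\mathbb F,\mathbb Z[\mathbb F])$. It is universal among these relations.

**Proposition 2.2.** *For all $\Gamma$ and $A$, we have $\mathsf C(\Gamma,A)\le_B\mathsf C$.*

*Proof.* Choose a subgroup $\Lambda\le\mathbb F$ of infinite rank, and let it act on $A$ through an epimorphism $\Lambda\to\Gamma$. Put $S=\mathbb F\setminus\Lambda$. Since $\Lambda$ has infinite index, $\mathbb Z[S]$ is a free $\mathbb Z[\Lambda]$-module with an infinite basis contained in $S$. Divide this basis into pairs. Choose an epimorphism of modules $\pi\colon\mathbb Z[S]\to A$ which takes the same value on both members of each pair. Then $\pi^{-1}(U)$ has support exactly $S$ for every $U\le A$.

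If $g\in\mathbb F$ and $g\pi^{-1}(U)\sim\pi^{-1}(V)$, then $gS=S$, and so $g\in\Lambda$. For $g\in\Lambda$, the condition is equivalent to $gU\sim V$. Hence $U\mapsto\pi^{-1}(U)$ is a reduction. ∎

## 3 Virtual Isomorphism Is Linear

This section is devoted to the following more precise version of Theorem 1.1.

**Theorem 3.1.**

1. *We have ${\approx}\le_B\mathsf C$.*
2. *There are a group $B$ and a Borel map $U\mapsto G_U$, from subgroups of $\mathbb Z[\mathbb F]$ to two-generator central extensions of $B$, such that $U\mathrel{\mathsf C}V\iff G_U\approx G_V$. No $G_U$ has a proper subgroup of finite index.*

### 3.1 Abelian Kernels

The reason for (1) is that the finite kernels can always be placed in one canonical abelian subgroup.

For a group $G$, let $\operatorname{Res}(G)$ be the intersection of the subgroups of finite index. Let $W(G)$ be the union of the finite normal subgroups. By Dicman's lemma, $W(G)$ consists of the elements of finite order with finitely many conjugates. Put
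$$T(G)=W(G)\cap\operatorname{Res}(G).$$
Every element of $W(G)$ has a centralizer of finite index, and so commutes with $\operatorname{Res}(G)$. Therefore $T(G)$ is an abelian torsion group.

**Lemma 3.2.**

1. *If $H\le G$ has finite index, then $T(H)=T(G)$.*
2. *If $N\le T(G)$ is finite and normal in $G$, then $T(G/N)=T(G)/N$.*
3. *If $G_1\approx G_2$, then this is witnessed by subgroups $H_i,N_i$ with $N_i\le T(G_i)$.*

*Proof.* In (1) we have $\operatorname{Res}(H)=\operatorname{Res}(G)$ and $W(H)=W(G)\cap H$. In (2) we have $\operatorname{Res}(G/N)=\operatorname{Res}(G)/N$ and $W(G/N)=W(G)/N$.

For (3), start with any witnesses, and regard them as epimorphisms $\pi_i\colon H_i\to Q$ with finite kernels $N_i$. Choose $H_i'\le H_i$ of finite index with
$$H_i'\cap N_i=\operatorname{Res}(H_i)\cap N_i .$$
By (1), this intersection lies in $T(G_i)$. The subgroup $Q'=\pi_1(H_1')\cap\pi_2(H_2')$ has finite index in $Q$. The groups $H_i'\cap\pi_i^{-1}(Q')$ map onto $Q'$ with kernels $H_i'\cap N_i$, as required. ∎

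**Lemma 3.3.** *There is a countable set $\mathcal H$ of isomorphisms between finite-index subgroups of $F$ with the following property. Suppose that $M_i\in\mathcal G$ and $M_i\le M_i'\trianglelefteq P_i\le F$ for $i=1,2$, where $P_i$ has finite index. If $P_1/M_1'\cong P_2/M_2'$, then some $h\colon P_1\to P_2$ in $\mathcal H$ satisfies $h(M_1')=M_2'$.*

*Proof.* Let $P\le F$ have finite index and contain a member of $\mathcal G$. For some $m$, it is the preimage of a finite-index subgroup of $\langle z_1,\dots,z_m\rangle$ under the natural retraction. So there are only countably many such $P$.

Choose a Schreier transversal for $P$ inside $\langle z_1,\dots,z_m\rangle$. The resulting basis consists of finitely many elements together with the $\tau z_n\tau^{-1}$, where $n>m$ and $\tau$ is in the transversal. Every member of $\mathcal G$ contains all but finitely many elements of this basis. Enumerating the basis gives an isomorphism $\beta_P\colon F\to P$.

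In the situation of the lemma, the subgroups $\beta_{P_i}^{-1}(M_i')$ belong to $\mathcal G$ and have isomorphic quotients. So we may take $\mathcal H$ to consist of all maps $\beta_{P_2}\varphi\beta_{P_1}^{-1}$ with $\varphi$ finitary. ∎

*Proof of Theorem 3.1(1).* Let $\Omega=F\sqcup\mathbb N$. Extend each member of $\mathcal H$ to a permutation of $\Omega$, and let $\Gamma$ be the countable group which these permutations generate. Every $\gamma\in\Gamma$ restricts to an isomorphism between two finite-index subgroups of $F$, since this property is preserved by products and inverses.

Given $G=F/M$, let $R\le F$ be the preimage of $T(G)$. As $R/M$ is abelian, the quotient map extends linearly to $\mathbb Z[R]$. Define
$$U_M=\ker\bigl(\mathbb Z[R]\to R/M\bigr)\le\mathbb Z[\Omega].$$
Its support is $R$, because $R/M$ is a torsion group. The map $M\mapsto U_M$ is Borel: the definition of $\operatorname{Res}(G)$ only quantifies over the countably many subgroups $P$ from Lemma 3.3. By Proposition 2.2, it is enough to show that this map reduces $\approx$ to $\mathsf C(\Gamma,\mathbb Z[\Omega])$.

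Write $G_i,R_i,U_i$ for the objects associated with $M_i$. Suppose first that $G_1\approx G_2$. Choose $H_i,N_i$ as in Lemma 3.2(3), with preimages $P_i,M_i'$ in $F$. Lemma 3.3 gives $h\colon P_1\to P_2$ in $\mathcal H$ with $h(M_1')=M_2'$. By Lemma 3.2, $T(P_i/M_i')=R_i/M_i'$, so $h(R_1)=R_2$. Thus $h$ takes $U_1'$ to $U_2'$, where $U_i'=\ker(\mathbb Z[R_i]\to R_i/M_i')$. Since $[U_i':U_i]=|N_i|$, we obtain $hU_1\sim U_2$.

Conversely, suppose that $\gamma U_1\sim U_2$. Comparing supports gives $\gamma(R_1)=R_2$. Let $\gamma$ restrict to an isomorphism $P_1\to P_2$ of finite-index subgroups, and put
$$R=\gamma(R_1\cap P_1)=R_2\cap P_2,\qquad L_1=\gamma(M_1\cap P_1),\qquad L_2=M_2\cap P_2 .$$
Each $L_i$ is normal in $P_2$, and $P_2/L_i$ is isomorphic to a finite-index subgroup of $G_i$. Also $[R,R]\le L_i\le R$.

The commensurable groups $\gamma U_1\cap\mathbb Z[R]$ and $U_2\cap\mathbb Z[R]$ are the preimages of $L_1/[R,R]$ and $L_2/[R,R]$ under the epimorphism $\mathbb Z[R]\to R/[R,R]$. Hence both $L_i$ have finite index in $L_1L_2$. So $P_2/L_1L_2$ is a quotient of each $P_2/L_i$ by a finite normal subgroup, and $G_1\approx G_2$. ∎

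### 3.2 Small Cancellation

Let $Q=\Phi/N$, where $\Phi$ is free and $N$ is the normal closure of a set $\mathcal R$ of cyclically reduced words. Assume that no relator is a cyclic permutation of another relator or of its inverse. Let $\mathcal R^*$ be the closure of $\mathcal R$ under inversion and cyclic permutation.

A *piece* is a common initial segment of two distinct members of $\mathcal R^*$. The presentation is $C'(1/20)$ if each piece occurring in any $r\in\mathcal R^*$ has length less than $|r|/20$. We need three facts about such presentations.

- **Greendlinger's Lemma** [LS77, Chapter V]. A nonempty reduced word which is trivial in $Q$ contains a subword of some $r\in\mathcal R^*$ of length greater than $\frac{17}{20}|r|$.
- **Torsion Theorem** [LS77, Chapter V]. Every nontrivial element of finite order is conjugate to a power of the root of a relator which is a proper power.
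- **Identity Theorem** [Hue79, CCH81]. The $\mathbb Z[Q]$-module $N/[N,N]$ is $\bigoplus_{r\in\mathcal R}\mathbb Z[Q/C_r]$. Here $C_r$ is generated by the root of $r$, and the class of $r$ generates the corresponding summand.

### 3.3 Construction

Let $\Phi$ be free on $x,y,s,t$, and identify $\mathbb F$ with $\langle s,t\rangle$. Put $p=101$, $q=103$, $a=xy$, and $b=x^2y^2$. For $j\ge1$, let
$$w_j=\prod_{i=1001}^{2000}a^{\,i\cdot j!}\,b^{\,i\cdot j!}.$$
Let $u_1,\dots,u_8$ be the words $cxc^{-1}$ and $cyc^{-1}$ with $c\in\{s^{\pm1},t^{\pm1}\}$. Let $u_j=a$ for $j\ge9$. Put $r_j=u_jw_j$, and define
$$Q=\langle x,y,s,t\mid x^p,\ y^q,\ r_j\ (j\ge1)\rangle,\qquad B=\langle x,y\rangle\le Q .$$
The first eight $r_j$ make $B$ normal, with $Q/B=\mathbb F$.

We will show that every automorphism of $B$ comes from $Q$ (Lemma 3.7), and that $H_2(B)$ contains the module $\mathbb Z[\mathbb F]$ (Lemma 3.8). The groups $G_U$ will be quotients of the universal central extension of $B$.

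The ingredients have well-known sources. The first eight $r_j$ are those of Rips [Rip82], and the others exclude finite quotients by a device of Pride [Pri89]. Torsion generators were used to control automorphisms by Bumagin and Wise [BW05]. Lemma 3.6 adapts the rigidity argument of Harrison-Trainor and Ho [HTH17] for two generators of distinct prime orders. Varying a central subgroup to obtain many groups goes back to Hall [Hal54].

**Lemma 3.4.** *The presentation of $Q$ is $C'(1/20)$, and no $r_j$ is a proper power.*

*Proof.* Call $ab^ea$, with $e\ge1$, a *marker*. The exponents $i\cdot j!$ are pairwise distinct. So each marker occurs in at most one position among all the cyclic relators and their inverses. It follows that no $r_j$ is a proper power, and that no piece contains a marker or its inverse.

Each factor $a^eb^e$ of $w_j$ has length at most $12000\,j!$. A subword of the cyclic word $r_j$ which meets five of these factors contains three consecutive ones, and hence a marker. So the pieces in $r_j$ have length at most $48000\,j!+3$, whereas $|r_j|>9\cdot10^6\,j!$. The pieces in $x^p$ and $y^q$ have length at most $2$. ∎

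In particular, $x$ and $y$ have orders $p$ and $q$.

**Lemma 3.5.** *The group $B$ has no proper subgroup of finite index. In particular, it is perfect.*

*Proof.* In a finite quotient of $B$, the word $w_j$ is trivial for all large $j$. Then $r_j=1$ gives $xy=1$. Since $p$ and $q$ are coprime, $x=y=1$. ∎

Write $r_9=\rho(x,y)$. This is a positive word in $a$ and $b$.

**Lemma 3.6.** *Let $g\in Q$, $p\nmid m$, and $q\nmid n$. If $\rho(x^m,gy^ng^{-1})=1$, then $g\in\langle x\rangle\langle y\rangle$, $x^m=x$, and $y^n=y$.*

*Proof.* The hypothesis depends only on the double coset $\langle x\rangle g\langle y\rangle$. Take $g$ to be a shortest word representing an element of it. Then $g$ does not begin with $x^{\pm1}$, does not end with $y^{\pm1}$, and does not contain more than half of any member of $\mathcal R^*$.

For $i=1,2$, choose $m_i\equiv im\pmod p$ and $n_i\equiv in\pmod q$ with $0<|m_i|<p/2$ and $0<|n_i|<q/2$. Let $v$ be obtained from $\rho$ by the substitution
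$$a\mapsto x^{m_1}gy^{n_1}g^{-1},\qquad b\mapsto x^{m_2}gy^{n_2}g^{-1}.\tag{$*$}$$
This word is reduced and is trivial in $Q$. It does not contain more than half of $x^{\pm p}$ or $y^{\pm q}$. By Greendlinger's Lemma, it contains a subword $z$ of a cyclic permutation of some $r_j^{\varepsilon}$, where $\varepsilon=\pm1$ and $|z|>\frac{17}{20}|r_j|$. All occurrences of $x$ and $y$ in $z$ have sign $\varepsilon$.

Suppose that $g$ is nonempty. Whenever $z$ passes from one copy of $g^{\pm1}$ to the next, it contains a word $cx^kc^{-1}$ or $cy^kc^{-1}$, where $c$ is a letter. The only such subword of the cyclic word $r_j^\varepsilon$ is $u_j^\varepsilon$, when $j\le8$. Hence $z$ meets at most two copies of $g^{\pm1}$.

If $z$ met two copies in at least two letters each, then the letters on either side of $u_j^\varepsilon$ would be mutually inverse. This is impossible, since both belong to $w_j^\varepsilon$. Thus the copies of $g^{\pm1}$ contribute at most $\frac12|r_j|+1$ letters to $z$. In addition, $z$ meets at most three of the powers of $x$ and $y$ displayed in $(*)$, each in at most two letters. So $|z|\le\frac12|r_j|+7$, a contradiction.

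Therefore $g$ is empty. The word $z$ is long enough to contain $(aabb)^\varepsilon$. Comparing maximal powers of $x$ and $y$ in the interior of this subword gives
$$\{m_1,m_2\}=\{n_1,n_2\}=\{\varepsilon,2\varepsilon\}.$$
Since $m_2\equiv2m_1\pmod p$ and $n_2\equiv2n_1\pmod q$, we get $m_i=n_i=i\varepsilon$. If $\varepsilon=-1$, then every $x^{-2}$ in $v$ is followed by $y^{-2}$. But $(aabb)^{-1}$ contains $x^{-2}y^{-1}x^{-1}$. Hence $\varepsilon=1$. ∎

**Lemma 3.7.** *Every automorphism of $B$ is conjugation by an element of $Q$, and $B$ has trivial center.*

*Proof.* Let $\alpha$ be an automorphism. By the Torsion Theorem, after composing with conjugation by an element of $Q$ we have $\alpha(x)=x^m$ and $\alpha(y)=gy^ng^{-1}$. Lemma 3.6 gives $x^m=x$, $y^n=y$, and $g=x^iy^l$. So $\alpha$ is conjugation by $x^i$.

If $g\in B$ is central, Lemma 3.6 again gives $g=x^iy^l$, and we may take $|i|<p/2$ and $|l|<q/2$. Then $[x,y^l]=[x^i,y]=1$. Greendlinger's Lemma forces $l=i=0$. ∎

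Inner automorphisms act trivially on integral homology. So $H_2(B)$ is a module over $Q/B=\mathbb F$, and by Lemma 3.7 each automorphism of $B$ acts on it as an element of $\mathbb F$.

**Lemma 3.8.** *The module $H_2(B)$ has a submodule isomorphic to $\mathbb Z[\mathbb F]$.*

*Proof.* Write $Q=\Phi/N$, and let $P\le\Phi$ be the preimage of $B$. Since $P$ is free, Hopf's formula gives
$$H_2(B)=(N\cap[P,P])/[N,P].$$
The roots of all the relators lie in $P$. Taking $B$-coinvariants in the Identity Theorem therefore shows that $N/[N,P]$ is the free $\mathbb Z[\mathbb F]$-module on the relators.

The letters $x$ and $y$ have the same exponent sum $\sigma$ in $r_9$. So the element $r_9^{\,pq}(x^p)^{-q\sigma}(y^q)^{-p\sigma}$ lies in $N\cap[P,P]$. Its class has $r_9$-coordinate $pq$, and hence generates a free submodule. ∎

We can now finish the proof.

*Proof of Theorem 3.1(2).* Let $\tilde B$ be the universal central extension of the perfect group $B$; see [Mil71, §5]. It is perfect, and its center is $H_2(B)$ because $B$ is centerless. Lifts of $x$ and $y$ generate a subgroup containing $[\tilde B,\tilde B]$, so they generate $\tilde B$. By Lemma 3.5, any finite quotient of $\tilde B$ is an image of the center. Being abelian and perfect, it is trivial.

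For $U\le H_2(B)$, let $G_U=\tilde B/U$, marked by these two generators. The map $U\mapsto G_U$ is Borel. The group $G_U$ has no proper subgroup of finite index, so its finite normal subgroups lie in its center $H_2(B)/U$. Thus $G_U\approx G_V$ if and only if $G_{U'}\cong G_{V'}$ for some $U',V'\le H_2(B)$ containing $U,V$ with finite index.

An isomorphism $G_{U'}\to G_{V'}$ induces an automorphism of $B$. By the universal property, the lift of this automorphism to $\tilde B$ induces the given isomorphism, and so takes $U'$ to $V'$. Conversely, every automorphism of $B$ lifts to $\tilde B$. Hence $G_{U'}\cong G_{V'}$ if and only if $gU'=V'$ for some $g\in\mathbb F$.

It follows that $G_U\approx G_V$ if and only if $gU\sim V$ for some $g\in\mathbb F$. Now restrict to subgroups of the submodule from Lemma 3.8. ∎

## 4 Virtual Isomorphism Is Not a Limit of Orbit Relations

**Definition 4.1.** The *orbit limits* on a standard Borel space form the smallest family of equivalence relations on that space which contains all relations reducible to orbit relations, and is closed under countable intersections and unions of increasing sequences.

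Orbit limits are analytic. By induction, the pullback of an orbit limit under a Borel map is an orbit limit. A countable product is an intersection of pullbacks, so orbit limits are closed under all the operations in Theorem 1.2. They include the hypercountable relations, and $E_1\times E$ for every orbit relation $E$.

### 4.1 Moving the Coordinates of $E_1$

Fix $\Gamma=\mathrm{SL}_3(\mathbb Z)$. Let $K=(\mathbb Z/2)^{\mathbb N}$ with Haar measure $\lambda$, and let $X=K^\Gamma$ with the product measure $\mu$. The shift $(\gamma x)(\delta)=x(\gamma^{-1}\delta)$ preserves $\mu$ and is ergodic. Define
$$x\mathrel{\mathsf W}y\iff\gamma x\text{ and }y\text{ differ at only finitely many }\delta\in\Gamma,\text{ for some }\gamma\in\Gamma .$$
If we allow only $\gamma=1$, we get a copy of $E_1$.

**Lemma 4.2.** *Both $\mathsf W$ and $E_1\times E_\infty$ reduce to $\mathsf C$.*

*Proof.* Let $A$ be the vector space over $\mathbb Z/2$ with basis $\{c_\delta,e_{\delta,n}:\delta\in\Gamma,\ n\in\mathbb N\}$. Let $U_x$ be spanned by the vectors $e_{\delta,n}+x(\delta)(n)\,c_\delta$. Then
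$$U_x+U_y=U_x\oplus\langle c_\delta:x(\delta)\ne y(\delta)\rangle .$$
So $U_x\sim U_y$ exactly when $x$ and $y$ differ at finitely many coordinates. If $\Gamma$ acts on the index $\delta$ by left multiplication, then $\gamma U_x=U_{\gamma x}$. Hence $\mathsf W\le_B\mathsf C(\Gamma,A)$.

Now let $\mathbb F$ act trivially on $A$. The map $(x,S)\mapsto U_x\oplus\mathbb Z[S]$, for $S\subseteq\mathbb F$, reduces $E_1\times E_\infty$ to $\mathsf C(\mathbb F,A\oplus\mathbb Z[\mathbb F])$. Apply Proposition 2.2 in both cases. ∎

It remains to prove that $\mathsf W$ is not an orbit limit. For $k\in K$, let $k_\delta\in X$ have value $k$ at $\delta$ and $0$ elsewhere. Let $\nu$ be the distribution of $(x,x+k_1)$ when $(x,k)$ has distribution $\mu\times\lambda$. Both marginals of $\nu$ are $\mu$, and $\nu(\mathsf W)=1$.

If $E$ is an equivalence relation on $Y$, call a Borel map $f\colon X\to Y$ *$E$-invariant* if $f(\gamma x)\mathrel{E}f(x)$ for all $\gamma$ and almost all $x$. Write $f^*E$ for the pullback of $E$.

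### 4.2 Removing the Limits

The following use of property (T) is standard; compare [IKT09].

**Lemma 4.3.** *Let $E=\bigcup_nE^n$ be an increasing union of analytic equivalence relations, let $f$ be $E$-invariant, and let $\epsilon>0$. For all large $n$, there is a Borel set $D\subseteq X$ with $\mu(D)>1-\epsilon$ such that $f(x)\mathrel{E^n}f(\gamma x)$ whenever $x,\gamma x\in D$.*

*Proof.* Fix $n$. Let $\mathscr H_x$ be the Hilbert space whose orthonormal basis is the set of $E^n$-classes meeting $f(\Gamma x)$. It depends only on the orbit of $x$. The sections $x\mapsto[f(\gamma x)]$ make this a measurable field. The group $\Gamma$ acts unitarily on its direct integral by $(\gamma\eta)(x)=\eta(\gamma^{-1}x)$.

The unit vector $\xi(x)=[f(x)]$ satisfies
$$\|\gamma\xi-\xi\|^2=2\mu\{x:(f(\gamma^{-1}x),f(x))\notin E^n\}.$$
For each $\gamma$, this tends to $0$ as $n\to\infty$. Since $\Gamma$ has property (T) [BHV08], for all large $n$ there is an invariant vector $\eta$ with $\|\eta-\xi\|^2<\epsilon/4$.

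The set where $\|\eta(x)-\xi(x)\|<1/2$ has measure greater than $1-\epsilon$. Remove a null set from it to obtain a Borel set $D$ on which $\eta$ is constant along orbits. If $x,\gamma x\in D$, then the basis vectors $\xi(x)$ and $\xi(\gamma x)$ are at distance less than $1$, so they are equal. ∎

**Lemma 4.4.** *Let $E$ be an orbit limit, let $f$ be $E$-invariant, and let $\epsilon>0$. There is an equivalence relation $E'$ on $X$, reducible to an orbit relation, such that:*

1. *$\gamma x\mathrel{E'}x$ for all $\gamma$ and almost all $x$;*
2. *$E'\subseteq f^*E$ on some conull subset of $X$;*
3. *$\nu(f^*E\setminus E')<\epsilon$.*

*Proof.* We use induction on the construction of $E$, for all $f$ and $\epsilon$ at once. If $E$ reduces to an orbit relation, take $E'=f^*E$.

If $E=\bigcap_{n\ge1}E^n$, apply the induction hypothesis to each $E^n$ with error $2^{-n}\epsilon$, and intersect the resulting relations. This works because a countable product of orbit relations is an orbit relation.

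Suppose that $E=\bigcup_nE^n$ is an increasing union. Choose $n$ and $D$ by Lemma 4.3 with $\mu(D)>1-\epsilon/4$, taking $n$ so large that $\nu(f^*E\setminus f^*E^n)<\epsilon/4$. By ergodicity, almost every orbit meets $D$. Choose a Borel map $\theta\colon X\to X$ which is the identity on $D$ and satisfies $\theta(x)\in D\cap\Gamma x$ almost everywhere.

The map $f\theta$ is $E^n$-invariant. Let $E'$ be given by the induction hypothesis for $E^n$, $f\theta$, and $\epsilon/4$. Then (1) holds, and (2) holds because $f\theta(x)\mathrel{E}f(x)$ almost everywhere. A pair in $f^*E\setminus E'$ lies in $f^*E\setminus f^*E^n$, or outside $D\times D$, or in $(f\theta)^*E^n\setminus E'$. The $\nu$-measures of these sets add up to less than $\epsilon$. ∎

### 4.3 Changing Infinitely Many Coordinates

Kechris and Louveau [KL97] proved that $E_1$ does not reduce to an orbit relation. The next lemma is a measure-theoretic variant. As in Hjorth's proof [Hjo00], we accumulate infinitely many small changes without leaving an orbit.

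**Lemma 4.5.** *Let $E$ be an equivalence relation on $X$ which reduces to an orbit relation. Suppose that $\gamma x\mathrel{E}x$ for all $\gamma$ and almost all $x$, and that $c=\nu(E)>0$. Then there is no conull set on which $E\subseteq\mathsf W$.*

*Proof.* Let $f\colon X\to Y$ reduce $E$ to the orbit relation of a continuous action of a Polish group $H$. For a symmetric open neighborhood $V$ of $1\in H$, put
$$D(\delta,k,V)=\{x:f(x+k_\delta)\in Vf(x)\}.$$
This set is analytic, and it is invariant under adding $k_\delta$. We claim that
$$\liminf_{k\to0}\mu(D(\delta,k,V))\ge c.\tag{$**$}$$

Fix all coordinates other than $\delta$, so that $f$ becomes a function on $K$ and $E$ becomes a relation on $K$. Let $Z\subseteq K$ be the union of the countably many classes of positive measure. Then $\lambda(Z)\ge(\lambda\times\lambda)(E)$.

Choose an open neighborhood $V_0$ of $1$ with $V_0V_0^{-1}\subseteq V$. Every $H$-orbit is covered by countably many sets $V_0y$. So $Z$ has a countable measurable partition such that $f(u')\in Vf(u)$ whenever $u,u'$ are in the same part. By continuity of translation in $L^1(K)$,
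$$\liminf_{k\to0}\lambda\{u:f(u+k)\in Vf(u)\}\ge\lambda(Z).$$
Now integrate over the other coordinates. The integral of $(\lambda\times\lambda)(E)$ is $c$ for every $\delta$, since $E$ contains the shift almost everywhere. Fatou's lemma gives $(**)$.

Fix a complete compatible metric $d$ on $H$ and distinct $\delta_1,\delta_2,\ldots\in\Gamma$. We construct measure-preserving Borel maps $S_n\colon X\to X$ and Borel maps $g_n\colon X\to H$ with
$$f(S_nx)=g_n(x)f(x).$$
Start with $S_0=\mathrm{id}$ and $g_0=1$. At step $n$, choose a compact set $C\subseteq H$ which contains $g_{n-1}(x)$ outside a set of measure $2^{-n}$. Choose $V$ so that $d(vg,g)<2^{-n}$ for all $v\in V$ and $g\in C$.

By $(**)$, there is a nonzero $k\in K$, whose first $n$ digits vanish, such that $\mu(D(\delta_n,k,V))>c/2$. By measurable selection, this set has a Borel subset $D_n$ of the same measure, still invariant under adding $k_{\delta_n}$, with a Borel map $h_n\colon D_n\to V$ satisfying $f(x+k_{\delta_n})=h_n(x)f(x)$. Put $h_n=1$ off $D_n$. Let $T_n$ add $k_{\delta_n}$ on $D_n$ and fix all other points. This is a measure-preserving involution. Set
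$$S_n=T_nS_{n-1},\qquad g_n(x)=h_n(S_{n-1}x)\,g_{n-1}(x).$$

Each coordinate changes at most once, so $S_n$ converges pointwise to a measure-preserving map $S$. By the Borel–Cantelli lemma, $g_n(x)$ converges almost everywhere to some $g(x)$. By Lusin's theorem and preservation of measure, $fS_n\to fS$ in measure. Hence $f(Sx)=g(x)f(x)$, and so $Sx\mathrel{E}x$, almost everywhere.

Suppose that $E\subseteq\mathsf W$ on a conull set. Then $Sx\mathrel{\mathsf W}x$ almost everywhere. Each step changes a coordinate with probability greater than $c/2$. So $Sx$ and $x$ differ at infinitely many coordinates on a set of measure at least $c/2$. For almost every such $x$, there must be a $\gamma\ne1$ such that $\gamma x$ agrees with $Sx$ outside a finite set.

By construction, $(Sx)(\delta)-x(\delta)\to0$ as $\delta\to\infty$. Therefore $x(\gamma^{-1}\delta)-x(\delta)\to0$. For each $\gamma\neq1$ this is a null event, since there are infinitely many disjoint pairs $\{\delta,\gamma^{-1}\delta\}$, and they give independent Haar-distributed differences. This is a contradiction. ∎

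*Proof of Theorem 1.2.* If $\mathsf W$ were an orbit limit, Lemma 4.4 with $f=\mathrm{id}$ and $\epsilon=1/2$ would produce a relation forbidden by Lemma 4.5. By Lemma 4.2 and Theorem 3.1, we have $\mathsf W\le_B{\approx}$, so $\approx$ is not an orbit limit either. The same two results give $E_1\times E_\infty\le_B{\approx}$. This reduction is strict because $E_1\times E_\infty$ is an orbit limit. ∎

## 5 Further Consequences

De Rancourt and Miller [dRM21] study *$\sigma$-smooth* relations, which are countable unions of smooth subequivalence relations. They observe that these are exactly the countable unions of essentially countable subrelations. Virtual isomorphism shows that such a union cannot always be made increasing.

**Corollary 5.1.** *The relation $\approx$ is $\sigma$-smooth but not hypercountable.*

*Proof.* The second assertion follows from Theorem 1.2. For the first, it suffices to treat $\mathsf C$. Enumerate $\mathbb Z[\mathbb F]$ as $a_1,a_2,\dots$. Let $U^{(n)}$ be generated by $U$ and those $a_i$, with $i\le n$, which have finite order modulo $U$. Then $U\sim V$ if and only if $U^{(n)}=V^{(n)}$ for some $n$.

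Take $g\in\mathbb F$, a number $n$, and disjoint basic open sets $O,O'$ in the space of subgroups. Put $f(U)=(gU)^{(n)}$ on $O$ and $f(U)=U^{(n)}$ on $O'$. The fibers of $f$, together with the remaining singletons, form a smooth subrelation of $\mathsf C$. These countably many subrelations cover $\mathsf C$. ∎

The extra complexity occurs only among groups for which $T(G)$ is infinite.

**Corollary 5.2.** *On the finitely generated groups with $T(G)$ finite, $\approx$ is essentially countable. In particular, $\approx$ does not reduce to its restriction to residually finite groups.*

*Proof.* Such a group is virtually isomorphic to $G/T(G)$, and $T(G/T(G))$ is trivial by Lemma 3.2(2). By Lemma 3.2(3), the Borel map $G\mapsto G/T(G)$ reduces this restriction of $\approx$ to abstract commensurability, which is essentially countable [Tho09]. ∎

Our reduction to $\mathsf C$ uses torsion of every order, while the proof of Theorem 1.2 needs only vector spaces over $\mathbb Z/2$.

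**Question 5.3.** Does $\mathsf C$ reduce to $\mathsf C(\mathbb F,(\mathbb Z/p)[\mathbb F])$ for some prime $p$?

**Question 5.4.** Does $\approx$ reduce to its restriction to solvable groups?

## References

[BHV08] B. Bekka, P. de la Harpe, and A. Valette. *Kazhdan's Property (T).* Cambridge University Press, 2008.

[BK96] H. Becker and A. S. Kechris. *The Descriptive Set Theory of Polish Group Actions.* Cambridge University Press, 1996.

[BW05] I. Bumagin and D. T. Wise. Every group is an outer automorphism group of a finitely generated group. *J. Pure Appl. Algebra*, 200:137–147, 2005.

[CCH81] I. M. Chiswell, D. J. Collins, and J. Huebschmann. Aspherical group presentations. *Math. Z.*, 178:1–36, 1981.

[Cha00] C. Champetier. L'espace des groupes de type fini. *Topology*, 39:657–680, 2000.

[DJK94] R. Dougherty, S. Jackson, and A. S. Kechris. The structure of hyperfinite Borel equivalence relations. *Trans. Amer. Math. Soc.*, 341:193–225, 1994.

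[dRM21] N. de Rancourt and B. D. Miller. A dichotomy for countable unions of smooth Borel equivalence relations. arXiv:2105.05362, 2021.

[Hal54] P. Hall. Finiteness conditions for soluble groups. *Proc. London Math. Soc. (3)*, 4:419–436, 1954.

[Hjo00] G. Hjorth. *Classification and Orbit Equivalence Relations.* American Mathematical Society, 2000.

[HTH17] M. Harrison-Trainor and M.-C. Ho. Finitely generated groups are universal. arXiv preprint, 2017.

[Hue79] J. Huebschmann. Cohomology theory of aspherical groups and of small cancellation groups. *J. Pure Appl. Algebra*, 14:137–143, 1979.

[IKT09] A. Ioana, A. S. Kechris, and T. Tsankov. Subequivalence relations and positive-definite functions. *Groups Geom. Dyn.*, 3:579–625, 2009.

[Kec95] A. S. Kechris. *Classical Descriptive Set Theory.* Springer, 1995.

[KL97] A. S. Kechris and A. Louveau. The classification of hypersmooth Borel equivalence relations. *J. Amer. Math. Soc.*, 10:215–242, 1997.

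[LS77] R. C. Lyndon and P. E. Schupp. *Combinatorial Group Theory.* Springer, 1977.

[Mil71] J. Milnor. *Introduction to Algebraic K-Theory.* Princeton University Press, 1971.

[Pri89] S. J. Pride. Some problems in combinatorial group theory. In *Groups—Korea 1988*, Lecture Notes in Math. 1398. Springer, 1989.

[Rip82] E. Rips. Subgroups of small cancellation groups. *Bull. London Math. Soc.*, 14:45–47, 1982.

[Tho03] S. Thomas. The virtual isomorphism problem for finitely generated groups. *Bull. London Math. Soc.*, 35:777–784, 2003.

[Tho08] S. Thomas. On the complexity of the quasi-isometry and virtual isomorphism problems for finitely generated groups. *Groups Geom. Dyn.*, 2:281–307, 2008.

[Tho09] S. Thomas. The commensurability relation for finitely generated groups. *J. Group Theory*, 12:901–909, 2009.

[TV99] S. Thomas and B. Veličković. On the complexity of the isomorphism relation for finitely generated groups. *J. Algebra*, 217:352–373, 1999.
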